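# Regularity and Multisecant Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subseteq\mathbb P^r$ be a nondegenerate integral curve of degree $d$ and Castelnuovo–Mumford regularity $n$. The singularities and the characteristic are arbitrary. We prove that if $n\ge 9d^{2/3}$ and $n$ is at least $36$ times the regularity of a general hyperplane section, then $n$ equals the regularity of the finite scheme cut on $C$ by a connected curve of degree at most $75(d/n)^2$. If $n\ge\varepsilon d$ and $d$ is large, then a curve of bounded degree computes $n$ in this way unless $C$ lies on a surface of degree at most $2/\varepsilon$. Finally, if $d$ is large and $n>\lceil 2d/r\rceil$, then $n$ is the regularity of a hyperplane section of $C$. The numbers $2/\varepsilon$ and $2d/r$ cannot be lowered.

## Introduction.

Let $k$ be an algebraically closed field and let $C\subseteq \mathbb P^r$, with $r\ge3$, be a nondegenerate integral curve of degree $d$. Write $n=\operatorname{reg}C$ for the regularity of its homogeneous ideal. There are two evident lower bounds for $n$. The first is the regularity $\rho$ of a general hyperplane section, which is at most $\lceil\frac{d-1}{r-1}\rceil+1$ by Castelnuovo's lemma. The second comes from any integral curve $D\ne C$. Let $C\cdot D$ be the sum over $p\in C\cap D$ of the multiplicities of the ideals $\mathcal I_C\mathcal O_{D,p}$. Some form of degree $n$ vanishes on $C$ and not on $D$, so
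$$C\cdot D/\deg D\le n .$$

Gruson, Lazarsfeld, and Peskine [GLP] proved that $n\le d-r+2$. They also showed that, for $d>r+1$, equality forces an $n$-secant line. D'Almeida [D] treated the next case for smooth space curves, and Mukai [Mu] related the equations of such curves to their secant lines. Secant lines do not explain smaller values of $n$, as one sees on scrolls. Kustin, Polini, and Ulrich [KPU1] computed the regularity of the symbolic powers of the ideal of a ruling on a rational normal scroll. For a curve of class $aH+bF$, with $b\ge2$, on a surface scroll whose directrix has degree $\sigma$, their formula gives
$$n=a+\left\lceil (b-1)/\sigma\right\rceil+1 .$$
This is the regularity of the $a\sigma+b$ points in which the curve meets the directrix. Divisors on scrolls are the usual test cases for bounds of order $d/r$, such as the one in Hoa's conjecture (see [Mi]), whose correction term is cohomological. We show that the geometric explanation found on scrolls holds for curves in general.

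By a *connected curve* we mean a one-dimensional closed subscheme $W$ with $H^0(\mathcal O_W)=k$. It may be reducible or non-reduced. Section one is about finite schemes which minimally fail to impose independent conditions, and Section two locates such schemes on $C$. In Section three we prove (Theorem 3.2) that if $n\ge 36\rho$ and $n\ge9d^{2/3}$, then
$$n=\operatorname{reg}(C\cap W)\quad\text{for a connected curve $W$ with }\deg W\le75(d/n)^2 .$$
Moreover, for some component $D$ of $W$, the ratio $C\cdot D/\deg D$ is within $225(d/n)^2$ of $n$. In Section four we find the best form of this result when $n\ge \varepsilon d$ and $d$ is large (Theorem 4.4): either $C$ lies on a surface of degree at most $2/\varepsilon$, or a connected curve of bounded degree computes $n$. In Section five we prove (Theorem 5.2) that, for $d$ large in terms of $r$,
$$\max_H\operatorname{reg}(C\cap H)\ \le\ \operatorname{reg}C\ \le\ \max\Big\{\max_H\operatorname{reg}(C\cap H),\ \lceil 2d/r\rceil\Big\},$$
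where $H$ runs over all hyperplanes. We do not compute how large $d$ must be in these last two theorems. However, the last display holds for every $d$ once $\lceil 2d/r\rceil$ is replaced by $\max\{6d/(r-1),\sqrt{3d}\}$. Section six shows that $2/\varepsilon$ and $2d/r$ are sharp. We make no such claim for the constants of Theorem 3.2.

Several ingredients are borrowed. The passage from a failure of normality to a short finite subscheme goes back to work on quadrics by Lange and Martens [LM] and by Green and Lazarsfeld [GL]. Observation 1.2(b) is the Cayley–Bacharach inequality (see [GKR]). The extraction of a curve from a flat stretch of a Hilbert function is due to Bigatti, Geramita, and Migliore [BGM]. Lemmas 4.1, 4.2, and 5.1 are versions of results in Castelnuovo–Halphen theory [Ha, CCD]. Finite schemes of large regularity are studied in [LPW, LP].

Ideals in $k[x,y]$ were the motivation for [KPU1], and [KPU2] finds the regularity of their powers when the presentation is almost linear. Corollary 5.4 applies our results to the powers of any ideal which embeds $\mathbb P^1$, whatever its presentation.

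## 1. Circuits.

In Lemma 1.3 and Propositions 1.4 and 1.5 we bound the length of a minimally dependent finite scheme from below in terms of its Hilbert function.

Let $S=k[x_0,\dots,x_r]$. For a closed subscheme $X$, let $\operatorname{HF}_X$ be the Hilbert function of $S/I_X$, and put
$$f_X(t)=\operatorname{HF}_X(t)-1\quad\text{and}\quad h_X(t)=\operatorname{HF}_X(t)-\operatorname{HF}_X(t-1).$$
A finite scheme $\Gamma$ of length $|\Gamma|$ is *$m$-independent* if $\operatorname{HF}_\Gamma(m)=|\Gamma|$, that is, if $\operatorname{reg}\Gamma\le m+1$. This property passes to subschemes. An *$m$-circuit* is a finite scheme which is not $m$-independent, although all of its proper subschemes are.

We use the theorems of Macaulay and Gotzmann [BH, 4.2 and 4.3]. Let $(a_t)$ be the Hilbert function of a polynomial ring modulo a homogeneous ideal $J$.

- Call the last $a_t$ monomials of degree $t$ in the lexicographic order *standard*. Then every divisor of a standard monomial is standard. In particular, $a_t\le t$ implies $a_{t+1}\le a_t$.
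- If $J$ is generated in degrees at most $i$ and $a_i=a_{i+1}\le i$, then $a_t=a_i$ for all $t\ge i$.

We also use that the regularity of an integral surface in $\mathbb P^r$ is bounded in terms of $r$ and its degree [Kl].

**Data 1.1.** Let $m\ge1$ and let $\Gamma$ be an $m$-circuit. Put $z=|\Gamma|-1$, $f=f_\Gamma$, and $h_t=h_\Gamma(t)$. Choose coordinates so that $x_0$ vanishes at no point of $\Gamma$. Let $R=H^0(\mathcal O_\Gamma)$, and let $V_t\subseteq R$ be the image of $x_0^{-t}S_t$.

**Observation 1.2.**

(a) *One has $\operatorname{HF}_\Gamma(m)=z$ and $\operatorname{HF}_\Gamma(m+1)=z+1$. Also, $h_t\ge1$ for $0\le t\le m+1$.*

(b) *If $0\le j\le m$, then $\operatorname{HF}_\Gamma(j)+\operatorname{HF}_\Gamma(m-j)\le z+1$. Equivalently, $h_{m-j+1}+\dots+h_m\ge f(j)$.*

(c) *If $u\in R$ and $uV_m\subseteq V_m$, then $u\in k$.*

*Proof.* Since $V_aV_b=V_{a+b}$, the spaces $V_t$ increase strictly until they reach $R$. Minimality gives $V_m+J=R$ for each non-zero ideal $J$ of $R$. Taking $J$ of length one, we see that $V_m$ is the kernel of a non-zero functional $\varphi$. This proves (a).

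Since $V_m$ contains no non-zero ideal, the pairing $(u,v)\mapsto\varphi(uv)$ is nondegenerate. The spaces $V_j$ and $V_{m-j}$ are orthogonal, which gives (b). In (c), the functional $v\mapsto \varphi(uv)$ is a scalar multiple of $\varphi$, so $u$ is that scalar. ∎

**Lemma 1.3.** *If $z\le\binom{m+3}3$, then $f(j)\le \dfrac{3jz}{m+3}$ for $0\le j\le m$.*

*Proof.* Let $U_t$ be the set of standard monomials of degree $t$ for $\operatorname{HF}_\Gamma$ which involve only the last four variables. The hypothesis gives $|U_m|=z$.

Give the pair $(u,u/x_i)$ weight equal to the exponent of $x_i$ in $u$. The pairs whose first entry is a given $u\in U_{t+1}$ have total weight $t+1$. Those whose second entry is a given element of $U_t$ have total weight at most $t+4$. Hence $(t+4)|U_t|\ge(t+1)|U_{t+1}|$, and
$$\operatorname{HF}_\Gamma(m-j)\ge z\tbinom{m-j+3}{3}\big/\tbinom{m+3}{3}\ge z\Big(1-j\tbinom{m+2}2\big/\tbinom{m+3}3\Big)=z-\frac{3jz}{m+3}.$$
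Now apply Observation 1.2(b). ∎

**Proposition 1.4.** *Let $b$ be an integer with $4z/m\le b\le m/8$. Then $\Gamma$ lies on a connected curve $W$, with the same linear span as $\Gamma$, such that*
$$\deg W\le b,\qquad \operatorname{reg}W\le m/2,\qquad |\Gamma|\ge(m+2-3b)\deg W .$$
*Furthermore, $f(m)\ge mf(j)/j$ for $1\le j\le m/4$.*

*Proof.* There are at least $m/4$ integers $t$ with $b\le t\le\lfloor m/2\rfloor-b$, so $h_t\le b$ for one of them. The sequence $(h_t)$ is the Hilbert function of $S/(I_\Gamma,x_0)$, so it is non-increasing from there on. Hence there is an $i$ with
$$\lfloor m/2\rfloor-b\le i<\lfloor m/2\rfloor\quad\text{and}\quad h_i=h_{i+1}=\delta,\quad\text{where } 1\le\delta\le b\le i .$$
Notice that $i\ge m/4$. Let $I$ be generated by the elements of $I_\Gamma$ of degree at most $i$, and let $\bar I$ be its image in $\bar S=S/(x_0)$. By Macaulay and Gotzmann, $\dim(\bar S/\bar I)_t=\delta$ for all $t\ge i$. The saturation of $\bar I$ defines a scheme of length $\delta$, so it is $\delta$-regular and agrees with $\bar I$ in degrees at least $i$. Thus $\bar I$ is $i$-regular.

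It follows that the kernel of $I/x_0I\to\bar I$ is generated in degrees at most $i+1$. This kernel is $((I:x_0)/I)(-1)$. It vanishes in those degrees, because $I:x_0\subseteq I_\Gamma$. So $x_0$ is regular on $S/I$. Therefore $I$ is the saturated ideal of an $i$-regular one-dimensional scheme $W\supseteq\Gamma$ of degree $\delta$.

Let $u\in H^0(\mathcal O_W)$. The map $S_t\to H^0(\mathcal O_W(t))$ is onto for $t\ge i$. Taking $t=m$ shows that $u|_\Gamma$ stabilizes $V_m$. By Observation 1.2(c), we may subtract a scalar and assume that $u|_\Gamma=0$. The elements of $uS_i$ are then represented by forms in $(I_\Gamma)_i=I_i$. So $uS_i=0$ and $u=0$. Thus $H^0(\mathcal O_W)=k$.

Macaulay's theorem gives $h_t\ge\min\{t+1,\delta\}$ for $0\le t\le i$. Hence
$$|\Gamma|\ge2\operatorname{HF}_\Gamma(i)\ge\delta(2i+3-\delta)\ge\delta(m+2-3b).$$

Finally, put $\theta=f(j)/j$. The Koszul complex of two linear forms with no common zero on $W$ shows that $t\mapsto h^0(\mathcal O_W(t))$ is convex. This function equals $1$ at $0$, is at least $f(j)+1$ at $j$, and equals $f(i)+1$ at $i$. So $f(i)\ge\theta i$. The numbers $h_{m-j+1},\dots,h_m$ have average at least $\theta$, and $(h_t)$ is non-increasing for $t\ge i$. Hence $h_t\ge\theta$ for $i<t\le m-j$. Adding these estimates gives $f(m)\ge\theta m$. ∎

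**Proposition 1.5.** *Suppose that $\Gamma$ lies on a nondegenerate integral surface $Y$ of degree $s$. There is a constant $\kappa$, depending only on $r$ and $s$, such that the following hold for $1\le j\le m/2$.*

(a) *One has $f(m)\ge m(f(j)/j-\kappa)$.*

(b) *If $s=r$, $j\ge\kappa$, and $f(j-1)=f_Y(j-1)$, then $f(m)\ge mf(j)/j$.*

*Proof.* Put $\theta=f(j)/j$. Both $h_1,\dots,h_j$ and $h_{m-j+1},\dots,h_m$ have average at least $\theta$. Choose $a\le j$ and $b>m-j$ with $h_a,h_b\ge\theta$. It suffices to prove, for $j<t\le m-j$, that $h_t\ge\min\{h_a,h_b\}-\kappa$ in (a), and that $h_t\ge\min\{h_a,h_b\}$ in (b).

Let $g$ be a form of least degree $\alpha$ in $I_\Gamma\setminus I_Y$. Take $x_0,x_1$ general, and let $T$ be the set of $s$ points which they cut on $Y$. Put $q_t=\dim (S/(I_\Gamma,x_0,x_1))_t$, so that
$$h_t-h_{t-1}\le q_t .$$
There is a $t_0$, depending only on $r$ and $s$, such that for $t\ge t_0$ one has
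$$(S/(I_Y,x_0,x_1))_t=H^0(\mathcal O_T(t))\quad\text{and}\quad h_Y(t)-h_Y(t-1)=s.$$

(a) The form $g$ vanishes nowhere on $T$, and $T$ is $(s-1)$-independent. So $q_t=0$ for $t\ge\max\{t_0,\alpha+s-1\}$, while $q_t\le s$ for $t\ge t_0$. Thus $\sum_{t\ge\alpha}q_t$ is bounded, and $h_t\ge h_b-\kappa$ if $t\ge\alpha$. If $t<\alpha$, then $h_t=h_Y(t)\ge h_Y(a)-\kappa=h_a-\kappa$.

(b) Here $\alpha\ge j$. Enlarge $\kappa$ so that $\kappa>t_0$ and $h_Y(t')\ge h_Y(a')$ whenever $t'\ge\kappa-1$ and $t'\ge a'$. Then $h_t\ge h_a$ if $t<\alpha$.

The $r$ points of $T$ span $\mathbb P^{r-2}$, so they satisfy exactly one linear relation. The points of the generic section are conjugate, so this relation involves all of them. Thus $T$ is a $1$-circuit. In particular it is $2$-independent, and $q_{t'}=0$ for $t'\ge\alpha+2$. Hence $h_t\ge h_b$ if $t>\alpha$.

It remains to treat $t=\alpha$. If $(I_\Gamma/I_Y)_\alpha$ has dimension one, then
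$$h_\alpha=h_Y(\alpha)-1\ge h_Y(\alpha-1)\ge h_a.$$
Otherwise it contains an element $g'$ with $g'/g$ non-constant on $Y$. A general linear space of codimension two passes through two general points of $Y$, so $g'/g$ is non-constant on $T$. Observation 1.2(c), applied to $T$, shows that $gS_1+g'S_1$ maps onto $H^0(\mathcal O_T(\alpha+1))$. So $q_{\alpha+1}=0$ and $h_\alpha\ge h_b$. ∎

## 2. Circuits on a curve.

In Proposition 2.3 we show that the regularity of a curve is detected by a circuit of moderate length. Lemma 2.4 draws the conclusion we want when that circuit is short.

**Data 2.1.** Let $C\subseteq\mathbb P^r$, with $r\ge3$, be a nondegenerate integral curve of degree $d$. Let $Z$ be its generic hyperplane section, defined over the function field $\mathbb F$ of the dual projective space. Put $\rho=\operatorname{reg}Z$, $n=\operatorname{reg}C$, and $m=n-2$. One has $2\le\rho\le n\le d$, the last inequality by [GLP].

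**Observation 2.2.**

(a) *One has $h_C(t)\ge\operatorname{HF}_Z(t)$ for all $t$.*

(b) *If some hyperplane section of $C$ is $t$-independent, then $H^1(\mathcal O_C(t-1))=0$.*

(c) *If $\Gamma\subseteq C$ has length $z+1$, then $0\le f_C(j)-f_\Gamma(j)\le\max\{0,jd-z\}$ for $j\ge0$.*

*Proof.* Assertions (a) and (b) follow from the restriction sequence and Serre vanishing. For (c), a non-zero section of $\mathcal I_{\Gamma/C}(j)$ gives an injection $\mathcal O_C\to\mathcal I_{\Gamma/C}(j)$ whose cokernel has length $jd-z-1$. In that case $h^0(\mathcal I_{\Gamma/C}(j))\le jd-z$. ∎

**Proposition 2.3.** *If $m\ge2$, then $C$ contains an $m$-circuit $\Gamma$ with $z\le md/2$. For such a circuit, the integer $j=\lfloor z/d\rfloor$ satisfies*
$$j\le m/2,\qquad f(j)=f_C(j),\qquad 2f_C(j)<z<(j+1)d. \tag{$*$}$$

*Proof.* Once $\Gamma$ is found, $(*)$ follows from Observations 2.2(c) and 1.2(b). Put $q=\lfloor md/2\rfloor+1$, and suppose that every subscheme of $C$ of length at most $q$ is $m$-independent. This includes the hyperplane sections, so $H^1(\mathcal O_C(m-1))=0$. Since $C$ is not $(m+1)$-regular, some non-zero functional $\varphi$ on $H^0(\mathcal O_C(m))$ kills the image of $S_m$.

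Embed $C$ in the projective space $P$ of functionals on $H^0(\mathcal O_C(m))$. Then $\dim P\le md\le 2q-1$. Let $\Sigma_p$ be the closure of the union of the spans of $p$ points of $C$.

We recall why $\Sigma_q=P$ in every characteristic (compare [Å]). The vertex of a variety is a linear space contained in it, so the vertex of a proper subvariety of $P$ does not contain $C$. Suppose $\Sigma_{p+1}\ne P$ and let $x\in C$ be general. The cone over $\Sigma_p$ with vertex $x$ then lies strictly between $\Sigma_p$ and $\Sigma_{p+1}$. So $\dim\Sigma_{p+1}\ge\dim\Sigma_p+2$, and it follows that $\Sigma_q=P$.

The spans of the subschemes of length $q$ all have dimension $q-1$. They form a projective bundle over the Hilbert scheme, so their union is closed. It therefore equals $P$. Thus $\varphi$ factors through $H^0(\mathcal O_{\Gamma}(m))$ for some $\Gamma$ of length $q$. But $S_m$ maps onto this space, so $\varphi=0$. This is a contradiction. ∎

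**Lemma 2.4.** *Suppose that $\rho\le m/2$ and that $C$ contains an $m$-circuit with $4z/m\le b\le m/8$ for some integer $b$. Then there is a connected curve $W$ of degree at most $b$ such that $C\cap W$ is finite of regularity $n$. Some reduced irreducible component $D$ of $W$ satisfies $C\cdot D/\deg D\ge n-3b$.*

*Proof.* Take $W$ from Proposition 1.4. Since $\deg W<d$, some form $G\in I_W$ of degree $a\le m/2$ does not vanish on $C$. By Observation 2.2(b), $H^1(\mathcal O_C(m+1-a))=0$. So both of the maps
$$S_{m+1}\to H^0(\mathcal O_C(m+1))\to H^0(\mathcal O_{C\cap V(G)}(m+1))$$
are onto. Hence $\operatorname{reg}(C\cap W)\le m+2$. Equality holds because $C\cap W$ contains the circuit $\Gamma$.

The scheme $W$ is locally Cohen–Macaulay, since $H^0(\mathcal O_W)=k$. So the colength of $\mathcal I_C\mathcal O_{W,p}$ is at most its multiplicity. Let $\sum e_iD_i$ be the cycle of $W$. The associativity formula gives
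$$\sum e_i\,(C\cdot D_i)\ge|C\cap W|\ge|\Gamma|\ge(n-3b)\sum e_i\deg D_i .$$
So one of the $D_i$ has the required property. ∎

## 3. Multisecant curves.

In Theorem 3.2 we compute $n$ when it is large compared with $\rho$. Retain Data 2.1.

**Lemma 3.1.** *If $n\ge36\rho$ and $n^2\ge3d$, then every $m$-circuit in $C$ with $z\le md/2$ satisfies $z<18d^2/(n+1)$.*

*Proof.* Put $j=\lfloor z/d\rfloor$. We may assume that $j\ge1$, since $n\le d$. We have $h_C(i)\ge d$ for $i\ge\rho-1$, so $f_C(j)\ge(j-\rho+2)d$. Now $(*)$ gives $j\le2\rho-2$.

Put $a=\lfloor d/\rho\rfloor$. We claim that
$$\operatorname{HF}_Z(i)\ge\tfrac12\min\{a,i+1\}(i+2)\qquad\text{for }0\le i\le2\rho-2 .$$
For $i\ge\rho$ this holds because $\operatorname{HF}_Z(i)=d\ge a\rho$. For $i<\rho$, let $u>v>w$ be the last three variables. The monomials in $u,v,w$ of degree $\rho-1$ which are not divisible by $u^a$ form a final lexicographic segment. There are at most $a\rho\le d$ of them, so they are standard for $\operatorname{HF}_Z$. Counting their divisors of degree $i$ proves the claim.

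For $i\le j$ we have $\min\{a,i+1\}\ge\min\{a,j+1\}\frac{i+1}{j+1}$. Hence
$$f_C(j)\ge\frac{\min\{a,j+1\}}{2(j+1)}\sum_{i=1}^j(i+1)(i+2)\ge\min\{a,j+1\}\frac{j(j+1)}6 .$$
On the other hand, $z\le mn^2/6\le\binom{m+3}3$. So Lemma 1.3 and $(*)$ give $f_C(j)<3j(j+1)d/(n+1)$. Therefore
$$\min\{a,j+1\}<18d/(n+1).$$
Since $a\ge d/(2\rho)\ge18d/n$, the minimum is $j+1$. Finally, $z<(j+1)d$. ∎

**Theorem 3.2.** *Adopt Data 2.1. If $n\ge36\rho$ and $n\ge9d^{2/3}$, then there is a connected curve $W$ of degree at most $75(d/n)^2$ such that $C\cap W$ is finite and*
$$\operatorname{reg}C=\operatorname{reg}(C\cap W).$$
*Some reduced irreducible component $D$ of $W$ satisfies*
$$n-225(d/n)^2\le C\cdot D/\deg D\le n.$$

*Proof.* Notice that $72\le n\le d$. Take the circuit of Proposition 2.3 and put $b=\lceil4z/m\rceil$. Lemma 3.1 gives
$$\frac{4z}m<\frac{72d^2}{(n+1)(n-2)}\le74(d/n)^2 .$$
So $b\le75(d/n)^2$, and $8b\le\frac{600}{729}n\le m$. Apply Lemma 2.4. ∎

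## 4. Regularity proportional to the degree.

In Theorem 4.4 we replace the hypothesis $n\ge36\rho$ by a sharp one. We need two facts about the generic hyperplane section.

**Lemma 4.1.** *For $a,b\ge0$ one has $\operatorname{HF}_Z(a+b)\ge\min\{d,\operatorname{HF}_Z(a)+\operatorname{HF}_Z(b)-1\}$. In particular, $h_C(t)\ge\min\{d,(r-1)t+1\}$. Both assertions also hold for plane curves.*

*Proof.* The variety of pairs $(p,H)$ with $p\in C\cap H$ is irreducible. So is the variety of triples $(p,p',H)$ with $p\ne p'$ in $C\cap H$. A general hyperplane section is reduced. Hence $Z=\operatorname{Spec}L$ for a separable field extension $L/\mathbb F$ of degree $d$ with doubly transitive Galois group. There are thus no proper intermediate fields.

The linear Kneser theorem [HLX] says that non-zero subspaces $U,U'$ of a finite separable extension satisfy
$$\dim UU'\ge\dim U+\dim U'-\dim L_0,$$
where $L_0$ is the field stabilizing $UU'$. Here $L_0$ is $\mathbb F$ or $L$, and in the second case $UU'=L$. This proves the first assertion. The second follows because $\operatorname{HF}_Z(1)=r$. ∎

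**Lemma 4.2.** *For each positive integer $\sigma$ there is a constant $\kappa=\kappa(r,\sigma)$ with the following property. If $d\ge\kappa$ and $\rho>d/\sigma$, then $C$ lies on an integral surface of degree at most $\kappa$.*

*Proof.* Put $i=4\sigma$ and $e=i^{r-1}$. If $\operatorname{HF}_Z(i)>2\sigma i$, then Lemma 4.1 gives $\rho\le d/(2\sigma)+i+1$, which is impossible for large $d$. So $\operatorname{HF}_Z(i)<\binom{i+2}2$, and the zero locus of $(I_Z)_i$ in the generic hyperplane has dimension at most one. By the refined Bézout theorem, the degrees of its components add up to at most $e$. For $d>e$, the closed point $Z$ therefore lies on an integral curve $E$ over $\mathbb F$ of degree at most $e$.

Let $Y\subseteq\mathbb P^r_k$ be defined by the prime ideal $I_E\cap S$. Then $Y\supseteq C$. Also $Y\ne C$, since $E\not\subseteq Z$. Put $t=\lceil d/e\rceil-1$. By Bézout's theorem every form of degree $t$ in $I_C$ vanishes on $E$. Hence
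$$\operatorname{HF}_Y(t)=\operatorname{HF}_C(t)\le td+1\le et(t+1)+1 .$$
If $\dim Y\ge3$ or $\deg Y\ge3e$, then a general projection to $\mathbb P^3$ shows that $\operatorname{HF}_Y(t)\ge\binom{t+3}3-\binom{t+3-3e}3$. This is impossible for large $d$. ∎

**Proposition 4.3.** *Fix a positive integer $s$ and a real number $\lambda$ with $0<\lambda<s/2$. There is a constant $\kappa=\kappa(r,s,\lambda)$ with the following property. If $\kappa\le d\le\lambda m$ and $C$ lies on no surface of degree less than $s$, then $\rho\le m/2$, and every $m$-circuit in $C$ with $z\le md/2$ satisfies $z\le\kappa m$.*

*Proof.* If $36\rho\le n$, then Lemma 3.1 gives $z\le18\lambda^2m$. Otherwise $\rho>d/(36\lambda)$. By Lemma 4.2, $C$ then lies on an integral surface $Y$ of bounded degree $s'\ge s$.

The generic hyperplane section of $Y$ is an integral curve of degree $s'$. It has the same Hilbert function as $Z$ in degrees less than $d/s'$. Since $\operatorname{HF}_Z$ is non-decreasing, there is a constant $\kappa_1$ with
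$$\operatorname{HF}_Z(i)\ge\min\{d,si\}-\kappa_1\quad\text{for all }i\ge0 .$$
We take $\kappa_1$ to be an integer which also serves in Proposition 1.5(a). The function $\operatorname{HF}_Z$ increases strictly until it reaches $d$. So $\rho\le d/s+\kappa_1+2$, which is at most $m/2$ for large $d$.

Put $\mu=d/m$ and $j=\lfloor z/d\rfloor$. We may assume that $j\ge1$. Since $d\ge2\mu j$ and $2\mu<s$,
$$f_C(j)+\kappa_1j\ge\int_0^j\min\{2\mu j,sx\}\,dx=2\mu j^2(1-\mu/s).$$
Proposition 1.5(a) and $(*)$ give $f_C(j)/j\le\mu(j+1)+\kappa_1$. Together these yield
$$\mu j\,(1-2\lambda/s)\le\lambda+2\kappa_1 .$$
Thus $z/m<\mu(j+1)$ is bounded. ∎

**Theorem 4.4.** *For each $\varepsilon>0$ there is a constant $\kappa=\kappa(r,\varepsilon)$ with the following property. If $d\ge\kappa$ and $\operatorname{reg}C\ge\varepsilon d$, then at least one of the following holds.*

(a) *The curve $C$ lies on a surface of degree at most $2/\varepsilon$.*

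(b) *There is a connected curve $W$ of degree at most $\kappa$ such that $C\cap W$ is finite and $\operatorname{reg}C=\operatorname{reg}(C\cap W)$. Some reduced irreducible component $D$ of $W$ satisfies $0\le\operatorname{reg}C-C\cdot D/\deg D\le\kappa$.*

*Proof.* Put $s=\lfloor2/\varepsilon\rfloor+1$ and choose $\lambda$ with $1/\varepsilon<\lambda<s/2$. Then $d\le\lambda m$ for large $d$. If (a) fails, then Propositions 2.3 and 4.3 show that $\rho\le m/2$ and provide an $m$-circuit with $z/m$ bounded. Apply Lemma 2.4 with $b=\lceil4z/m\rceil$. ∎

## 5. Hyperplane sections.

In Theorem 5.2 we find the exact threshold beyond which the regularity of $C$ is that of a hyperplane section.

**Lemma 5.1.**

(a) *If $Y\subseteq\mathbb P^r$ is a nondegenerate variety of dimension at least two, other than a surface of degree $r-1$, then $f_Y(j)\ge rj(j+1)/2$ for all $j\ge0$.*

(b) *If $C$ lies on no surface of degree $r-1$, $j\ge1$, and $d>j^r$, then $f_C(j)\ge rj(j+1)/2$.*

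*Proof.* (a) A general hyperplane section of $Y$ contains a nondegenerate integral curve $C'\subseteq\mathbb P^{r-1}$ of degree at least $r$. One has $\operatorname{HF}_{C'}(1)=r$, and Lemma 4.1 gives $h_{C'}(t)\ge r$ for $t\ge2$. So $h_Y(i)\ge\operatorname{HF}_{C'}(i)\ge ri$. Sum over $1\le i\le j$.

(b) By the refined Bézout theorem, $C$ is not a component of the zero locus of $(I_C)_j$. It therefore lies on a component $Y$ of dimension at least two, and $f_C(j)=f_Y(j)$. Apply (a). ∎

**Theorem 5.2.** *For each $r\ge3$ there is a $d_0(r)$ with the following property. If $d\ge d_0(r)$ and $\operatorname{reg}C>\lceil2d/r\rceil$, then there is a connected curve $W$ of degree at most $r/2$, spanning a proper linear subspace $\Lambda$, such that*
$$\operatorname{reg}C=\operatorname{reg}(C\cap W)=\operatorname{reg}(C\cap H)\le\left\lceil\frac{|C\cap\Lambda|-1}{\dim\Lambda}\right\rceil+1$$
*for every hyperplane $H\supseteq\Lambda$.*

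*Proof.* Put $c=r/2$. The hypothesis says that $d\le c(m+1)$. We first prove that some hyperplane section of $C$ contains an $m$-circuit. Assume that none does.

Suppose that $C$ lies on a surface $Y$ of degree $r-1$. By Observation 2.2(b), $H^1(\mathcal O_C(m-1))=0$, so $H^1(\mathcal I_C(m))\ne0$. The surface $Y$ is the Veronese surface, a cone over a rational normal curve, or a smooth scroll [EH]. In the first two cases every divisorial ideal of its coordinate ring is a maximal Cohen–Macaulay module. Then $C$ is arithmetically Cohen–Macaulay, which is a contradiction.

So $Y$ is a smooth scroll, with ruling $F$ and directrix $\Sigma$ of degree $\sigma$. Write $mH-C\sim uH+vF$. Then $H^1(\mathcal O_Y(uH+vF))\ne0$. Pushing forward to $\mathbb P^1$ shows that $u\le-2$ or $u\sigma+v\le-2$. That is,
$$|C\cap F|\ge m+2\quad\text{or}\quad|C\cap\Sigma|\ge m\sigma+2.$$
In either case the intersection lies in a hyperplane and is not $m$-independent. This is again a contradiction.

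Thus $C$ lies on no surface of degree $r-1$. Take the circuit $\Gamma$ of Proposition 2.3. By our assumption it spans $\mathbb P^r$. We now define $j\ge0$ by
$$cjm<z\le c(j+1)m .$$
Since $z\le md/2$, we have $rj<d$, and hence $2j\le m$. We claim that
$$j\ge1,\qquad f_C(j)\ge cj(j+1),\qquad f(m)\ge mf(j)/j. \tag{$**$}$$

Suppose first that $C$ lies on an integral surface $Y$ of degree $r$, and that $j$ is positive and at least the constant of Proposition 1.5. Since $rj<d$, the functions $f_C$ and $f_Y$ agree through degree $j$. Also
$$z>cjm\ge c(j-1)(m+1)\ge(j-1)d,$$
so $f(j-1)=f_C(j-1)$ by Observation 2.2(c). Lemma 5.1(a) and Proposition 1.5(b) now give $(**)$.

In every other case $j$ is bounded in terms of $r$. Indeed, if $C$ lies on no surface of degree at most $r$, this follows from Proposition 4.3 with $s=r+1$ and $\lambda=c+\frac14$. So for large $d$, Proposition 1.4 applies to $\Gamma$, and $j\le m/4$. That proposition gives $z>f(m)\ge mf(1)=2cm$, whence $j\ge2$. It also gives the third assertion of $(**)$. Lemma 5.1(b) gives the second.

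Next we deduce that $f(j)\ge jz/m$. If $z\ge jd$, then $f(j)=f_C(j)\ge cj(j+1)\ge jz/m$. If $z<jd$, then Observation 2.2(c) gives
$$f(j)\ge cj(j+1)-jd+z\ge z-cj(m-j)\ge z-\frac{(m-j)z}m=\frac{jz}m .$$
By $(**)$ it follows that $f(m)\ge z$. This contradicts Observation 1.2(a).

We have shown that $C$ contains an $m$-circuit $\Gamma$ which lies in a hyperplane. For this circuit $|\Gamma|\le d\le c(m+1)$. So Proposition 1.4 applies with $b$ bounded in terms of $r$. It provides a connected curve $W$ with the same span $\Lambda$ as $\Gamma$ and with
$$(m+2-3b)\deg W\le c(m+1).$$
Hence $\deg W\le r/2$ for large $d$. The inclusions $\Gamma\subseteq C\cap W\subseteq C\cap H$, together with $\operatorname{reg}(C\cap H)\le n$, give the two equalities. Finally,
$$|C\cap\Lambda|\ge|\Gamma|=f(m)+2\ge m\dim\Lambda+2,$$
which gives the inequality. ∎

**Remark.** The last expression in Theorem 5.2 has the form of Segre's bound for finite sets of points (see [NT]). For the curves on scrolls described in the Introduction, with $\Lambda$ the span of the directrix, it is the value computed in [KPU1].

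At the cost of a larger threshold, the assertion about hyperplane sections holds in every degree.

**Proposition 5.3.** *If $\operatorname{reg}C\ge\max\{6d/(r-1),\sqrt{3d}\}$, then $\operatorname{reg}C=\operatorname{reg}(C\cap H)$ for some hyperplane $H$.*

*Proof.* Here $n>6$. It suffices to show that the circuit of Proposition 2.3 lies in a hyperplane. Suppose that it does not. As in Lemma 3.1, the hypothesis of Lemma 1.3 holds. So $r=f(1)\le3z/(n+1)$, and hence $j=\lfloor z/d\rfloor\ge1$. Lemma 1.3 and $(*)$ give
$$2f_C(j)<(j+1)\min\{d,(r-1)j\}.$$
Put $a_i=\min\{d,(r-1)i\}$. Lemma 4.1 gives
$$2f_C(j)\ge\sum_{i=0}^j(a_i+a_{j-i})\ge(j+1)a_j,$$
which is a contradiction. ∎

**Corollary 5.4.** *Let $I\subseteq k[x,y]$ be generated by $r+1\ge4$ linearly independent forms of degree $d$ which embed $\mathbb P^1$, and let $\mathfrak m=(x,y)$. Assume that $t+1\ge\max\{6d/(r-1),\sqrt{3d}\}$, or that $t+1\ge2d/r$ and $d\ge d_0(r)$. Then $I^t=\mathfrak m^{td}$ if and only if $\mathfrak m^{td}\subseteq I^t+(g)$ for every non-zero $g\in I_d$.*

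*Proof.* Let $C$ be the image curve. The first condition says that $\operatorname{reg}C\le t+1$. The second says the same of every hyperplane section. Apply Proposition 5.3 or Theorem 5.2. ∎

## 6. Sharpness.

In this section $k$ has characteristic zero.

**Example 6.1.** *For each $r\ge3$ and each large $d$ with $r\mid 2d$, there is a smooth rational curve $C\subseteq\mathbb P^r$ of degree $d$ with $\operatorname{reg}C=2d/r$, all of whose hyperplane sections have regularity at most $d/(r-1)+O(1)$.*

Let $D\subseteq\mathbb P^r$ be a rational normal curve. Its chords form a $\mathbb P^1$-bundle $\mathbb P(\mathcal E)$ over $\operatorname{Sym}^2D=\mathbb P^2$. The map $\mathbb P(\mathcal E)\to\mathbb P^r$ is an embedding away from the preimage of $D$. On the diagonal conic, $\mathcal E$ is the bundle of $1$-jets of $\mathcal O_{\mathbb P^1}(r)$, which is $\mathcal O_{\mathbb P^1}(r-1)^2$. So it has the same splitting on a general conic $B$.

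Let $\nu\colon Y=\mathbb P(\mathcal E|_B)\to\mathbb P^r$ be the induced map, with hyperplane class $H$ and ruling $F$. The curve $\Delta=\nu^{-1}(D)_{\rm red}$ is a double cover of both $B$ and $D$. Thus $\Delta\cdot F=2$ and $\Delta\cdot H=2r$. The map $\nu$ is an immersion at a general point of $\Delta$.

Put $b=d-2(r-1)$. A general member of the very ample system $|H+bF|$ is a smooth rational curve. It meets $\Delta$ transversally, at points where $\nu$ is an immersion, and no two of these points have the same image. So $\nu$ embeds it as a curve $C$ of degree $d$ which meets $D$ in $2d-2r+4$ points.

For $t=2d/r-2$, any $rt+2$ of these points fail to be $t$-independent, although $H^0(\mathcal O_C(t))$ separates them. Hence $H^1(\mathcal I_C(t))\ne0$, and $\operatorname{reg}C\ge2d/r$.

Now let $\Gamma$ be the section of $C$ by a linear form $\ell\ne0$, and let $t=\lceil d/(r-1)\rceil$. On $Y$, the scheme $\Gamma$ is the intersection of divisors of classes $H$ and $H+bF$. The Koszul complex shows that $H^0(\mathcal O_Y(tH))\to H^0(\mathcal O_\Gamma(t))$ is onto. Let $Q$ be the cokernel of $S\to\bigoplus_{i\ge0} H^0(\mathcal O_Y(iH))$. Then
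$$d-\operatorname{HF}_\Gamma(t)\le\dim(Q/\ell Q)_t.$$
The module $Q$ is finitely generated and supported on $D$, which lies in no hyperplane. A prime filtration of $Q$ therefore bounds the right side independently of $\ell$ and $t$. Since $\operatorname{HF}_\Gamma$ increases strictly until it reaches $d$, we get $\operatorname{reg}\Gamma\le d/(r-1)+O(1)$. Theorem 5.2 now forces $\operatorname{reg}C=2d/r$.

**Example 6.2.** *In Theorem 4.4(a), "at most $2/\varepsilon$" cannot be replaced by "less than $2/\varepsilon$".*

Let $E$ be an elliptic curve. Embed $Y=E\times E$ as a surface of degree $s$ with hyperplane class $H$, and put $\varepsilon=2/s$. Consider the elliptic curves $C=\{(ax,bx)\mid x\in E\}$, where $b/a$ tends to an irrational number. Their degrees $d$ tend to infinity, so eventually they lie on no surface of degree less than $s$. For $0<t<2d/s$,
$$h^0(\mathcal O_Y(t))=st^2/2<td=h^0(\mathcal O_C(t)).$$
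Hence $\operatorname{reg}C\ge\varepsilon d$.

The classes $C/d$ tend to an irrational class $\gamma$ with $\gamma^2=0$ and $\gamma\cdot H=1$. The class $\gamma'=\varepsilon H-\gamma$ has the same three properties. By the Hodge index theorem, $\gamma'\cdot D>0$ for every curve $D\subseteq Y$.

Fix $\kappa$. The curves on $Y$ of degree at most $\kappa$ lie in finitely many numerical classes. So for some $\eta>0$ and all large $d$, they satisfy $C\cdot D/\deg D\le(\varepsilon-\eta)d$. If $D\not\subseteq Y$, then $C\cdot D/\deg D\le\operatorname{reg}Y$. Thus alternative (b) of Theorem 4.4 fails for large $d$.
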